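# Abelian extensions of semisimple graded CR algebras: highest weights, prolongations, and a sharp bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altomani and Nacinovich gave a test for a graded module $\mathfrak l$ over a semisimple graded CR algebra $\mathfrak s$ to define a CR extension, and partly described its Levi–Tanaka prolongation. We determine the prolongation for all $\mathfrak s$ and $\mathfrak l$, which also corrects their structure theorem. We show that the irreducible CR modules form at most two explicit infinite families and a finite remainder. We classify the remainder by inequalities in the highest weight, except over four complex exceptional algebras. Finally, we show that the symmetries of any nondegenerate quadric of codimension $k$ have weight at most $4\lfloor\sqrt{k+1}\rfloor-2$, and that Abelian extensions attain this bound whenever neither $k$ nor $k+1$ is a square.

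## 1. Setting and results

### 1.1 Setting

Let $\mathfrak s_{\mathbb R}$ be a fundamental transitive semisimple graded CR algebra, with complexification $\mathfrak s$. Choose a Cartan subalgebra $\mathfrak h\subset\mathfrak s_0$ and simple roots of degrees $0$ and $1$. The complex structure divides those of degree $1$ into two sets $A,B$. Let $E_A,E_B$ be the sums of the corresponding fundamental coweights, and put
$$E=E_A+E_B,\qquad J=E_A-E_B .$$
Then $E$ defines the grading and $(E_A,E_B)$ defines a bigrading. The hypotheses say that $\mathfrak s_{2,0}=\mathfrak s_{0,2}=0$ and that $A\cup B$ meets every component of the Dynkin diagram. We call any such triple $(\mathfrak s,A,B)$ a *CR algebra*. A subscript $-$ denotes the negative part of a graded space, and its *kind* is minus its lowest degree.

A finite-dimensional graded module $V$ is *admissible* if each irreducible graded summand is nonzero in degrees $-1$ and $-2$, and there is an $\mathfrak s_0$-stable splitting $V_{-1}=V'\oplus V''$ with
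$$\mathfrak s_{-1,0}V'=\mathfrak s_{0,-1}V''=0,\qquad \mathfrak s_{-1,0}V_0\subset V',\qquad \mathfrak s_{0,-1}V_0\subset V''. \tag{1}$$
The spaces $V',V''$ are then the kernels of $\mathfrak s_{-1,0},\mathfrak s_{0,-1}$ in $V_{-1}$. So admissibility can be tested on irreducible summands. A real graded module is a transitive, fundamental, nondegenerate CR module in the sense of [AN] exactly when its complexification is admissible.

Let $\mathfrak l$ be admissible, with $\mathfrak m=\mathfrak s_-\ltimes\mathfrak l_-$ nondegenerate. The *prolongation* $\mathfrak g$ is the maximal transitive graded Lie algebra with negative part $\mathfrak m$ such that $\mathfrak g_0$ preserves the splitting of $\mathfrak m_{-1}$. It is the complexified Levi–Tanaka algebra, and it is finite-dimensional [T].

### 1.2 Previous results

Semisimple Levi–Tanaka algebras were classified in [MN]. For Abelian extensions, the best results I know are the following.

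- Altomani and Nacinovich [AN, Theorem 3.20] test admissibility on the set of weights of a module. They classify the complex modules over $\mathfrak{sl}_2(\mathbb C)$ and $\mathfrak{sl}_3(\mathbb C)$, and the modules over $\mathfrak{su}(1,2)$.
- Their Theorems 3.8 and 3.9 describe $\mathfrak g$, assuming that it has no semisimple ideal. For reducible $\mathfrak l$, a nilpotent part $\mathfrak n$ is left undetermined. General Levi decompositions of prolongations are studied in [MMN].
- Gregorovič and Meylan [GM] found two series of admissible modules of kind two. These give quadrics with symmetries of arbitrarily high weight.
- For a nondegenerate quadric of codimension $k$, Beloshapka [B1] proved that $\mathfrak g_d=0$ for $d>2k$. This is still the general estimate quoted in [B2]. The CR types in which $\mathfrak g_3$ can be nonzero are determined in [AB].

### 1.3 Classification

Let $V(\lambda,\nu)$ be the irreducible module of highest weight $\lambda\ne0$, graded with top degree $\nu$. Let $\lambda^*$ be the highest weight of its dual. The lowest degree is $\nu-h$, where $h=(\lambda+\lambda^*)(E)$. We always assume $-1\le\nu\le h-2$, which is necessary for admissibility.

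Let $w_A$ be the longest element of the Weyl group generated by the simple roots outside $B$. Define $w_B$ symmetrically, and put
$$a(\lambda)=(\lambda-w_A\lambda)(E),\qquad b(\lambda)=(\lambda-w_B\lambda)(E).$$
Write $H^+$ for the dominant Weyl conjugate of $H$, and define the polygon
$$\Delta(\lambda)=\{(x,y)\in\mathbb R^2:\ sx+ty\ge\lambda(H-H^+)\ \text{ for all }H=sE_A+tE_B,\ s,t\in\mathbb R\}.$$
Its edges are parallel to bidegrees of roots. It is therefore cut out by a finite list of inequalities, linear in $\lambda$, and the list depends only on $\mathfrak s$.

**Theorem A.** *Let $\mathfrak s$ be any CR algebra.*

1. *The extreme gradings are as follows.*
   - *$V(\lambda,-1)$ is admissible iff $a(\lambda)b(\lambda)=0$.*
   - *$V(\lambda,0)$ is admissible iff $a(\lambda),b(\lambda)\le1$.*
   - *The module $V(\lambda,h-2)$, of kind two, is admissible iff $a(\lambda^*),b(\lambda^*)\le1$.*
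2. *If $\nu\ge0$ and $V(\lambda,\nu)$ is admissible, then $\lambda$ is a fundamental weight or a sum of two fundamental weights. In particular, there are only finitely many such modules.*
3. *Suppose that $\mathfrak s_{\mathbb R}$ has no ideal isomorphic to the complex Lie algebra $F_4$, $E_6$, $E_7$ or $E_8$. For $\nu\ge0$, the module $V(\lambda,\nu)$ is admissible iff there are integers $p,q$ with $p+q=\nu$ such that $\Delta(\lambda)$ contains $(p,q)$ and $(p+1,q+1)$ but none of*
$$(p+1,q-1),\quad(p-1,q+1),\quad(p+2,q),\quad(p,q+2).$$
4. *Let $\mathfrak s$ be of any type and of kind at most two, and let $\nu\ge0$. For even $\nu$, $V(\lambda,\nu)$ is admissible iff $a(\lambda),b(\lambda)\le1$. For odd $\nu$, it is admissible iff $a(\lambda)b(\lambda)=0$ and $a(\lambda)+b(\lambda)\le2$.*

For example, the hyperquadrics have $\mathfrak s=\mathfrak{sl}_{n+1}$, $A=\{\alpha_1\}$ and $B=\{\alpha_n\}$. For $\lambda=\sum\lambda_i\omega_i$ we get $a=\sum_{i<n}\lambda_i$, $b=\sum_{i>1}\lambda_i$ and $h=2\sum\lambda_i$. The complete list of admissible $(\lambda,\nu)$ is
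$$(m\omega_1,-1),\ (m\omega_n,-1),\ (\omega_i,0),\ (2\omega_1,1),\ (2\omega_n,1),\ (\omega_1+\omega_n,0),\ (\omega_1+\omega_n,2).$$
The case $n=2$ is the classification in [AN].

For the algebras excluded in part 3, the polygon condition is still sufficient, but I do not prove that it is necessary. For each such $\mathfrak s$ this leaves only finitely many modules, by part 2. Theorems B and C have no restriction on the type.

### 1.4 The prolongation

By Lemma 2 below, an admissible module $\mathfrak l$ is bigraded with $\mathfrak l_0=\mathfrak l_{0,0}$ and $\mathfrak l_{-2}=\mathfrak l_{-1,-1}$. Let $\mathfrak c$ be the sum of the irreducible bigraded $\mathfrak s$-submodules of $\operatorname{End}\mathfrak l$ whose lowest component has bidegree $(0,0)$ or positive degree. Thus $\mathfrak c$ is read off from the decomposition of $\mathfrak l^*\otimes\mathfrak l$. Its Cartan prolongation is
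$$\mathfrak b(\mathfrak l)=\{\text{polynomial maps }X:\mathfrak l\to\mathfrak l\ :\ dX(v)\in\mathfrak c\ \text{ for all }v\},$$
with bracket $[X,Y]=dX\cdot Y-dY\cdot X$.

Different pairs $(\mathfrak s,\mathfrak l)$ can have the same $\mathfrak m$. Let $\tilde{\mathfrak l}$ be an admissible module, possibly zero, over a CR algebra $\tilde{\mathfrak s}$. Let $N$ be a set of simple roots of $\tilde{\mathfrak s}$, at most one in each simple ideal, each with coefficient $1$ in the highest root of that ideal. It defines a grading $\tilde{\mathfrak s}=\tilde{\mathfrak s}^{-1}\oplus\tilde{\mathfrak s}^0\oplus\tilde{\mathfrak s}^1$. We say that $(\mathfrak s,\mathfrak l)$ is obtained from $(\tilde{\mathfrak s},\tilde{\mathfrak l})$ by *deleting $N$* if:

- $\tilde{\mathfrak s}^{-1}$ annihilates $\tilde{\mathfrak l}_-$;
- $\mathfrak s$ is generated by the elements of nonzero degree in $\tilde{\mathfrak s}^0$;
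- $\mathfrak l\cong\tilde{\mathfrak s}^{-1}\oplus\{v\in\tilde{\mathfrak l}:\tilde{\mathfrak s}^{-1}v=0\}$ as graded $\mathfrak s$-modules.

The two pairs then have the same $\mathfrak m$, and hence the same $\mathfrak g$. A pair is *maximal* if it cannot be obtained in this way with $N\neq\emptyset$. For instance, it is maximal if every irreducible summand of $\mathfrak l$ has positive top degree.

**Theorem B.** *The algebra $\mathfrak s\ltimes\mathfrak b(\mathfrak l)$ is a subalgebra of $\mathfrak g$, and it equals $\mathfrak g$ iff $(\mathfrak s,\mathfrak l)$ is maximal. Every pair is obtained by deleting a possibly empty set $N$ from a maximal pair $(\tilde{\mathfrak s},\tilde{\mathfrak l})$, and then*
$$\mathfrak g=\tilde{\mathfrak s}\ltimes\mathfrak b(\tilde{\mathfrak l}).$$

In kind two, Abelian extensions are extremal among all Levi–Tanaka algebras.

**Theorem C.** *Let $\mathfrak g$ be any real Levi–Tanaka algebra of kind two. Put $k=\dim\mathfrak g_{-2}$ and $r=\lfloor\sqrt{k+1}\rfloor$. Then $\mathfrak g_d=0$ for $d>4r-2$. If neither $k$ nor $k+1$ is a square, this bound is attained by the prolongation of an Abelian extension of $\mathfrak{su}(r,r+1)$.*

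The upper bound is new. The module that attains it is from [GM].

## 2. Preliminaries

**Lemma 1.** *Let $V$ be irreducible and graded. A nonzero subspace $U\subset V_d$ stable under $\mathfrak s_0$ and the operators $\mathfrak s_{-1}\mathfrak s_1$ equals $V_d$. If $V_d\neq0$, then $V_{d\pm n}=\mathfrak s_{\pm1}^nV_d$. The kernels of $\mathfrak s_1$ and $\mathfrak s_{-1}$ are the top and bottom components of $V$, and these are irreducible over $\mathfrak s_0$.*

*Proof.* Since $[\mathfrak s_1,\mathfrak s_{-1}]\subset\mathfrak s_0$, the space $\sum_{n\ge0}(\mathfrak s_1^nU+\mathfrak s_{-1}^nU)$ is stable under $\mathfrak s_0$ and $\mathfrak s_{\pm1}$. Hence it is $V$, which gives the first two claims. For the last, take for $U$ any nonzero $\mathfrak s_0$-submodule of $V_d$ killed by $\mathfrak s_1$ or by $\mathfrak s_{-1}$. ∎

The next lemma is the criterion of [AN]. We give a short form of their argument that does not use their structure theorem.

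**Lemma 2.** *$V=V(\lambda,\nu)$ is admissible iff $J$ is scalar on $V_0\oplus V_{-2}$.*

*Proof.* If $J=j$ there, then $V_{-1}=\mathfrak s_1V_{-2}$ is the sum of the eigenspaces $V',V''$ with eigenvalues $j-1,j+1$, and (1) holds.

Conversely, assume (1). Let $\mu$ be a weight of degree $-1$, and let $\alpha$ be a root of degree $1$ such that $\mu-\alpha$ is a weight. By (1), $e_{-\alpha}^2V_0=0$. By $\mathfrak{sl}_2$-theory, $\mu+\alpha$ is not a weight and $e_{-\alpha}$ is injective on the weight space of $\mu$. That space therefore lies in $V''$ if $\alpha$ has bidegree $(1,0)$, and in $V'$ otherwise. Thus
$$\mathfrak s_{1,0}V_{-2}\subset V'',\qquad \mathfrak s_{0,1}V_{-2}\subset V'.$$
So $\mathfrak s_{-1}\mathfrak s_1$ preserves each $J$-eigenspace in $V_{-2}$. By Lemma 1, $J$ is a scalar $j$ on $V_{-2}$. It is then $j-1$ on $V'$ and $j+1$ on $V''$. Since $\mathfrak s_{-1}$ kills no nonzero vector of $V_0$, (1) gives $J=j$ on $V_0$. ∎

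Put
$$S(\lambda)=\{((\lambda-\mu)(E_A),(\lambda-\mu)(E_B)):\ \mu\text{ a weight of }V\}\subset\mathbb Z_{\ge0}^2 .$$
Since $\max_\mu\mu(H)=\lambda(H^+)$, its convex hull is $\Delta(\lambda)$. Lemma 2 now reads:

> $(\ast)$ $V(\lambda,\nu)$ is admissible iff $x-y$ is constant on the points of $S(\lambda)$ with $x+y\in\{\nu,\nu+2\}$.

We use two standard facts about weights. First, the weights of the irreducible module with highest weight $\lambda+\lambda'$ are the sums of a weight for $\lambda$ and a weight for $\lambda'$. Second, each edge of the weight polytope is the convex hull of a root string of weights.

## 3. Proof of Theorem A

### Parts 1 and 2

The weights with $y=0$ are those of the irreducible module of highest weight $\lambda$ over $\mathfrak s_{-1,0}\oplus\mathfrak s_0\oplus\mathfrak s_{1,0}$. Its lowest weight is $w_A\lambda$. So, for an integer $x$, we have $(x,0)\in S(\lambda)$ iff $0\le x\le a(\lambda)$. The same holds on the other axis with $b(\lambda)$.

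For $\nu=-1$, $(\ast)$ says that $(1,0)$ and $(0,1)$ do not both occur. For $\nu=0$, it says that neither $(2,0)$ nor $(0,2)$ occurs. The case $\nu=h-2$ follows in the same way, because $S(\lambda^*)$ is the image of $S(\lambda)$ under a point reflection. This proves part 1.

For part 2, suppose that $\nu\ge0$ and $\lambda=\lambda_1+\lambda_2+\lambda_3$ with each $\lambda_i$ dominant and nonzero. Write a weight of degree $-1$ as $\mu=\mu_1+\mu_2+\mu_3$, where $\mu_i$ is a weight for $\lambda_i$.

The weight $\mu$ has neither top nor bottom degree, and no $\mu_i$ has both. After renumbering, $\mu_1$ is not of top degree and $\mu_2$ is not of bottom degree. By Lemma 1 there are roots $\alpha,\beta$ of degree $1$ and $\gamma$ of degree $\pm1$ such that $\mu_1+\alpha$, $\mu_2-\beta$ and $\mu_3+\gamma$ are weights of the respective modules.

Lemma 2 applied to $\mu+\alpha$ and $\mu-\beta$ gives $\alpha(J)=-\beta(J)=\pm1$. The weights $\mu+\gamma$ and $\mu+\alpha-\beta+\gamma$ have the same degree, $0$ or $-2$. Their values on $J$ differ by $\pm2$, contradicting Lemma 2.

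### Part 3

The main step is to show that $S(\lambda)$ contains every lattice point of its convex hull. By a *progression* we mean a set of the form $\{d,d+2,\dots,d+2n\}$.

**Lemma 3.** *For any CR algebra and any irreducible module, the eigenvalues of $E$ on each eigenspace of $J$ form a progression.*

*Proof.* First let $\mathfrak s$ be simple, and let $\mathfrak k$ be the centralizer of $J$. Its roots have even degree, and they include all roots of $\mathfrak s$ of degree $0$ or $2$.

Suppose that two nodes of $A\cup B$ are joined by a path in the Dynkin diagram containing no other node of $A\cup B$. The sum of the simple roots on this path is a root of degree $2$. The diagram is connected, so modulo the roots of degrees $0$ and $2$ all elements of $A\cup B$ agree up to sign. The roots of degrees $0$ and $2$ therefore span the hyperplane $J^\perp\subset\mathfrak h^*$.

These roots are combinations of the simple roots of $\mathfrak k$ of degrees $0$ and $2$. By linear independence, $\mathfrak k$ has no other simple roots, and its center is $\mathbb CJ$. Write $E=E'+cJ$ with $E'\in[\mathfrak k,\mathfrak k]$.

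On each irreducible $\mathfrak k$-summand of the eigenspace $J=j$, the eigenvalues of $E$ form a progression. Its convex hull contains $cj$, since $E'$ has trace zero. All these progressions lie in one class modulo $2$, so their union is a progression.

In general, use induction on the number of simple ideals and write the module as $V^1\otimes V^2$. Let $I^1_i,I^2_i$ be the progressions of the factors. The weights of a factor are connected by steps along simple roots. Hence its $J$-eigenvalues are consecutive, and neighboring progressions contain elements at distance $1$. So consecutive nonempty progressions $I^1_i+I^2_{j-i}$ contain elements at distance $0$ or $2$. Their union is again a progression. ∎

Call $\mathfrak s$ *tame* if every root $\gamma$ has $|\gamma(J)|\le2$, and every root with $\gamma(J)=2$ is a sum of roots $\delta+\delta'$ with
$$\delta(J)=\delta'(J)=1,\qquad |\delta(E)-\delta'(E)|\le2 .$$
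An algebra of kind at most two is tame, since all its roots have $|\gamma(J)|\le 1$.

**Lemma 4.** *Under the hypothesis of Theorem A(3), $\mathfrak s$ is tame.*

*Proof.* We treat the simple ideals of $\mathfrak s$ separately. In the classical cases we use the weights of the standard representation, and call $\eta(E)$ the level of $\eta$. The levels are consecutive, and every root is a difference of two weights. Two weights differing by a root of degree $0$ or $2$ have the same value on $J$.

In types $A_n$ and $C_n$, any two distinct weights differ by a root. So the value on $J$ depends only on the level modulo $2$. The two values differ by $1$, and hence $|\gamma(J)|\le1$ for all roots.

In types $B_n$ and $D_n$, distinct weights differ by a root unless they are opposite. If the levels lie in $\frac12+\mathbb Z$, the same argument applies. Suppose they are integers. If a weight $\zeta$ of level $0$ has $\zeta(J)\ne0$, there is no weight of level $2$, since its value on $J$ would equal both $\zeta(J)$ and $-\zeta(J)$. Then the kind is at most two.

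Otherwise $J$ vanishes on all even levels and, after exchanging $A$ and $B$ if necessary, equals $1$ on all positive odd levels. A root with $\gamma(J)=2$ is then $\eta+\eta'$, with positive odd levels $m\le m'$. Choose a weight $\zeta$ of even level $t$, with $t=(m'-m)/2$ or $t=(m'-m)/2-1$. The roots $\delta=\eta+\zeta$ and $\delta'=\eta'-\zeta$ are as required.

In type $G_2$, each of $A,B$ consists of one node. Up to sign and exchange of $A,B$, the only root with $|\gamma(J)|>1$ has bidegree $(3,1)=(1,0)+(2,1)$.

Any remaining ideal is exceptional and stable under conjugation. Conjugation induces a diagram automorphism exchanging $A$ and $B$, so the type is $E_6$. In Bourbaki's numbering, up to exchange, $(A,B)$ is
$$(\{1\},\{6\}),\qquad(\{3,6\},\{1,5\}),\qquad\text{or}\qquad(\{5\},\{3\}).$$
In the first case $J=\omega_1^\vee-\omega_6^\vee$, which takes only the values $0,\pm1$ on roots. In the other two cases $J$ is its image under $s_1s_6$ and $s_3s_5s_1s_6$, respectively. ∎

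**Proposition 5.** *If $\mathfrak s$ is tame, then $S(\lambda)=\Delta(\lambda)\cap\mathbb Z^2$.*

*Proof.* A lattice point $(x,y)\in\Delta(\lambda)$ corresponds to the values $d=\lambda(E)-x-y$ of $E$ and $j=\lambda(J)-x+y$ of $J$. Let $d^+\ge d$ be the maximum of $E$ on the section $J=j$ of the weight polytope.

This maximum is attained at a vertex of the polytope, or at a point where an edge crosses the hyperplane $J=j$. By tameness, such a point is either a weight or a midpoint $\mu+\gamma/2$, where $\gamma(J)=2$ and $\mu,\mu+\gamma$ are weights.

In the second case $e_\gamma$ is nonzero on the weight space of $\mu$. It is a multiple of $[e_\delta,e_{\delta'}]$, so $\mu+\delta$ or $\mu+\delta'$ is a weight.

In both cases we have a weight with $J=j$ and $E\ge d^+-1\ge d-1$. Its value on $E$ is congruent to $d$ modulo $2$, hence at least $d$. Similarly there is a weight with $J=j$ and $E\le d$. Lemma 3 now gives $(x,y)\in S(\lambda)$. ∎

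Part 3 follows from $(\ast)$, Proposition 5 and convexity. Sufficiency uses only $S(\lambda)\subset\Delta(\lambda)$, so it holds for every $\mathfrak s$.

**Remark.** Proposition 5 can fail without tameness. Take $E_8$ with $A=\{2,3,5\}$ and $B=\{4,6\}$. The root with coefficients $(c_1,\dots,c_8)=(1,3,3,5,4,3,2,1)$ has bidegree $(10,8)$. All roots of bidegree $(0,0)$ or $(5,4)$ satisfy $c_3=2c_2$, and this root does not. So the centralizer of $H=4E_A-5E_B$ has a simple root $\gamma$ of bidegree $(10,8)$. Extend its simple system to one of $E_8$ making $H$ dominant, and take the fundamental module dual to $\gamma$. Its polygon has an edge of direction $(5,4)$ with a lattice point missing from $S(\lambda)$.

### Part 4

Write $a=a(\lambda)$ and $b=b(\lambda)$, and let $(X,Y)$ be the point given by the lowest weight. The edge directions are among $(1,0),(0,1),(1,1)$, so
$$\Delta(\lambda)=\{0\le x\le X,\ \ 0\le y\le Y,\ \ -b\le x-y\le a\}.$$
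Since $\mathfrak s$ is tame, the criterion of part 3 applies. Suppose it holds at $(p,q)$, and put $j=p-q$. If $j+2\le a$, then $\Delta(\lambda)$ contains $(p+1,q-1)$ when $q\ge1$, and $(p+2,q)$ when $q=0$. Both are excluded. Hence $j\ge a-1$, and by symmetry $j\le1-b$.

Conversely, let $j\equiv\nu\pmod 2$ lie in $[a-1,1-b]$. Then $|x-y-j|\le1$ on $S(\lambda)$, and $(\ast)$ follows by parity. For even $\nu$ the only possible $j$ is $0$, and for odd $\nu$ it is $\pm1$. These give the stated conditions. ∎

## 4. Proof of Theorem B

Write $\mathfrak b=\mathfrak b(\mathfrak l)=\mathfrak l\oplus\mathfrak c\oplus\mathfrak c^{(1)}\oplus\cdots$. Here $\mathfrak c^{(n)}$ consists of the symmetric $(n+1)$-linear maps $\mathfrak l^{n+1}\to\mathfrak l$ that lie in $\mathfrak c$ whenever $n$ arguments are fixed.

The space $\mathfrak c$ is the largest bigraded submodule of $\operatorname{End}\mathfrak l$ contained in the associative algebra $(\operatorname{End}\mathfrak l)_{0,0}\oplus(\operatorname{End}\mathfrak l)_{>0}$. It is therefore closed under products. Hence $\mathfrak b$ is a bigraded Lie algebra on which $\mathfrak s$ acts by derivations.

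**Step 1: the inclusion.** Let $n\ge1$, and let $\phi\ne0$ have the lowest degree $d$ occurring in $\mathfrak c^{(n)}$. Then $\mathfrak s_-$ kills $\phi$, so the span of its values is $\mathfrak s_-$-stable. By Lemma 1 this span has lowest degree $e\le-2$.

Choose homogeneous $v_0,\dots,v_n$, of degrees $d_i$, such that $\phi(v_0,\dots,v_n)$ is nonzero of degree $e$. Fixing all arguments but the $i$-th gives a nonzero element of $\mathfrak c$ of degree $e-d_i$. Thus $d_i\le e$, and
$$d=e-\sum d_i\ge-ne>0 .$$

So $\mathfrak s\ltimes\mathfrak b$ has negative part $\mathfrak m$, and its degree-zero part has bidegree $(0,0)$. The universal property of the prolongation gives a homomorphism $\mathfrak s\ltimes\mathfrak b\to\mathfrak g$. Its kernel is a graded ideal with no negative part, so it projects to zero in $\mathfrak s$. If it were nonzero, repeated brackets with $\mathfrak l$ would show that it meets $\mathfrak l$. But every nonzero graded submodule of $\mathfrak l$ has a negative part. So the map is injective.

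**Step 2: a second grading.** Transitivity has the following consequence.

> (T) A graded $\mathfrak s$-submodule of $\mathfrak g$ that has no negative part and commutes with $\mathfrak l$ is zero.

Indeed, its lowest component would commute with $\mathfrak m$.

Let $\mathfrak t\subset\mathfrak c$ be spanned by the projections onto the summands of a decomposition of $\mathfrak l$ into irreducible graded modules. It commutes with $\mathfrak s$. The algebra $\mathfrak h\oplus\mathfrak t$ acts diagonalizably on $\mathfrak m$, and hence on $\mathfrak g$ by transitivity. It contains elements defining the bigrading of $\mathfrak m$. These define a bigrading of $\mathfrak g$ with $\mathfrak g_0=\mathfrak g_{0,0}$ and $\mathfrak g_{-2}=\mathfrak g_{-1,-1}$.

As in [AN], consider $\pi=\mathrm{id}_{\mathfrak l}\in\mathfrak t$. Let $\mathfrak g^n$ be the eigenspace of $\operatorname{ad}\pi$ with eigenvalue $-n$. Then $\mathfrak s\subset\mathfrak g^0$ and $\mathfrak l\subset\mathfrak g^{-1}$. The lowest nonzero $\mathfrak g^n$ commutes with $\mathfrak l$. If $n<0$, apply (T) to a graded $\mathfrak s$-complement of $\mathfrak l\cap\mathfrak g^n$ in it. We obtain
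$$\mathfrak g^{-1}=\mathfrak l,\qquad \mathfrak g^n=0\quad(n<-1). \tag{2}$$

**Step 3: the pair $(\tilde{\mathfrak s},\tilde{\mathfrak l})$.** By Mostow's theorem [Mo], a completely reducible group of automorphisms of a Lie algebra preserves some Levi subalgebra. So $\mathfrak s\oplus\mathfrak t$ normalizes a Levi subalgebra $\mathfrak L$ of $\mathfrak g$. The normalizer of $\mathfrak L$ is the direct sum of the ideal $\mathfrak L$ and a solvable ideal, so $\mathfrak s\subset\mathfrak L$.

Let $\tilde{\mathfrak s}$ be the sum of the simple ideals of $\mathfrak L$ not contained in $\mathfrak g_0$. Let $\mathfrak i$ be the sum of the other simple ideals and the radical of $\mathfrak g$. Then
$$\mathfrak g=\tilde{\mathfrak s}\ltimes\mathfrak i,\qquad \mathfrak s\subset\tilde{\mathfrak s},$$
compatibly with all the gradings. By (2) and the Killing form, $\tilde{\mathfrak s}=\tilde{\mathfrak s}^{-1}\oplus\tilde{\mathfrak s}^0\oplus\tilde{\mathfrak s}^1$.

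The gradings of $\tilde{\mathfrak s}$ come from elements of one Cartan subalgebra. Order the roots lexicographically, starting with the degree and then the upper index. Since $\tilde{\mathfrak s}_-$ is a quotient of $\mathfrak m$, it is generated in degree $-1$. Thus $\tilde{\mathfrak s}$ is a CR algebra.

The space $\tilde{\mathfrak s}^1$ has no negative part, so every positive root has upper index $\ge0$. The upper grading is therefore given by a set $N$ as in §1.4. The negative part of $\tilde{\mathfrak s}^0$ is $\mathfrak s_-$. By the Killing form its positive part has the same dimension, so it is that of $\mathfrak s$. Hence the elements of nonzero degree in $\tilde{\mathfrak s}^0$ generate $\mathfrak s$.

Let $\tilde{\mathfrak l}\subset\mathfrak i$ be the $\tilde{\mathfrak s}$-submodule generated by $\mathfrak i^{-1}=\mathfrak i\cap\mathfrak l$. Decompose it into irreducible modules homogeneous for all the gradings. Each summand meets $\mathfrak l$, so it is nonzero in degrees $-1$ and $-2$. Its components of degrees $0$ and $-2$ have bidegrees $(0,0)$ and $(-1,-1)$, so it is admissible by Lemma 2.

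In each summand, the kernel of $\tilde{\mathfrak s}^{-1}$ is the component of lowest upper index, which is the intersection with $\mathfrak l$. The kernel in $\tilde{\mathfrak l}$ is therefore $\mathfrak i^{-1}$. It contains $\tilde{\mathfrak l}_-$, because $\mathfrak i\cap\mathfrak s_-=0$. Finally, $\mathfrak l=\tilde{\mathfrak s}^{-1}\oplus\mathfrak i^{-1}$ by (2). So $(\mathfrak s,\mathfrak l)$ is obtained from $(\tilde{\mathfrak s},\tilde{\mathfrak l})$ by deleting $N$.

**Step 4: maximality.** Let $\mathfrak f\subset\mathfrak g$ be a graded semisimple subalgebra with no nonzero ideal in degree $0$. Then $\mathfrak f\cap\mathfrak i$ is a semisimple graded ideal of $\mathfrak f$. It embeds in $\mathfrak i/\operatorname{rad}\mathfrak g$, which lies in degree $0$, so it vanishes. Hence $\dim\mathfrak f\le\dim\tilde{\mathfrak s}$.

Deleting a nonempty set strictly lowers the dimension of the semisimple algebra. So $(\tilde{\mathfrak s},\tilde{\mathfrak l})$ is maximal, and $(\mathfrak s,\mathfrak l)$ is maximal iff $N=\emptyset$.

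**Step 5: equality.** Suppose $N=\emptyset$. Then $\mathfrak g=\mathfrak s\ltimes\mathfrak i$ and $\mathfrak i^{-1}=\mathfrak l$. For $n\ge0$ the space $\mathfrak i^n$ has no negative part, so by (T) the centralizer of $\mathfrak l$ in it is zero. Thus $\mathfrak i^0$ embeds in $\operatorname{End}\mathfrak l$, with image in $\mathfrak c$. Likewise
$$X\longmapsto\big((v_0,\dots,v_n)\mapsto[\dots[X,v_0],\dots,v_n]\big)$$
embeds $\mathfrak i^n$ in $\mathfrak c^{(n)}$. So $\dim\mathfrak i\le\dim\mathfrak b$, and Step 1 gives $\mathfrak g=\mathfrak s\ltimes\mathfrak b$.

Conversely, suppose $\mathfrak g=\mathfrak s\ltimes\mathfrak b$ and $N\ne\emptyset$. A simple ideal $\mathfrak a$ of $\tilde{\mathfrak s}$ with $\mathfrak a^{-1}\ne0$ meets the ideal $\mathfrak b$, so it lies in $\mathfrak b$. The elements of nonzero degree in $\mathfrak a^0$ then lie in $\mathfrak s\cap\mathfrak b=0$. Hence $\mathfrak s$ lies in the sum of the other simple ideals and acts trivially on $\mathfrak a^{-1}\subset\mathfrak l$. This contradicts admissibility. ∎

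### Examples

**Corrections to [AN].** Take $\tilde{\mathfrak s}=\mathfrak{sl}_4$ with $A=\{\alpha_1,\alpha_3\}$, $B=\{\alpha_2\}$ and $N=\{\alpha_1\}$. Then $\mathfrak s=\mathfrak{sl}_3$. Regarding these complex algebras as real gives examples in the setting of [AN].

For $\tilde{\mathfrak l}=0$ we get $\mathfrak l=\mathbb C^3$ in degrees $-3,-2,-1$, and $\mathfrak g=\mathfrak{sl}_4$. So Proposition 3.7 of [AN], which excludes semisimple ideals here, does not hold as stated.

Now take $\tilde{\mathfrak l}=\Lambda^2\mathbb C^4$ with $\deg(e_i\wedge e_j)=5-i-j$. This pair is maximal and its algebra $\mathfrak c$ consists of scalars, so
$$\mathfrak g=\mathfrak{gl}_4\ltimes\Lambda^2\mathbb C^4 .$$
Here $\mathfrak l=\mathbb C^3\oplus(\mathbb C^3)^*$, graded exactly as in [AN, Example 3.10]. The prolongation has complex dimension $22$, whereas the algebra given there has dimension $19$. It has no semisimple ideal, yet its Levi factor is $\mathfrak{sl}_4$ rather than the $\mathfrak{sl}_3$ asserted by [AN, Theorem 3.9]. So the passage to a maximal pair is necessary.

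**Symmetries of arbitrary polynomial degree.** Let $r\ge2$ and $m\ge r+4$. Take $\mathfrak s=\mathfrak{sl}_m$ with its nodes alternately in $A$ and $B$. Let $W=\mathbb C^m$ have top degree $1$, and let $V=\Lambda^r\mathbb C^m$ have lowest degree $-2$. They are admissible by Lemma 2 and Theorem A(1), respectively. Both have positive top degree, so $\mathfrak l=W^{\oplus r}\oplus V$ gives a maximal pair.

The maps $w\mapsto\xi\wedge w$, for $\xi\in\Lambda^{r-1}\mathbb C^m$, form an irreducible submodule of $\operatorname{Hom}(W,V)$ with lowest degree $m-r-3>0$. Hence $\mathfrak g$ contains the vector field
$$(w_1,\dots,w_r,v)\longmapsto(0,\dots,0,\,w_1\wedge\dots\wedge w_r).$$
So no fixed truncation of $\mathfrak b(\mathfrak l)$ suffices in Theorem B.

## 5. Proof of Theorem C

Complexify $\mathfrak g$. Write $\mathfrak g_{-1}=P\oplus\bar P$ for the eigenspaces of the complex structure, and put $T=\mathfrak g_{-2}$. Give these spaces the bidegrees $(-1,0)$, $(0,-1)$ and $(-1,-1)$. The derivations defining this bigrading lie in $\mathfrak g_0$, so it extends to $\mathfrak g$, with $\mathfrak g_0=\mathfrak g_{0,0}$. We identify elements of $\mathfrak g_-$ with their adjoint operators on $\mathfrak g$.

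Let $0\ne X\in\mathfrak g_{p,q}$. By transitivity and nondegeneracy, some product $u$ of operators from $P\cup\bar P\cup T$ satisfies $0\ne uX\in T$. Choose $u$ with as few factors from $P\cup\bar P$ as possible. Reordering its factors then does not change $uX$.

If two factors belonged to $P$, moving them to the left would produce a nonzero element of $\mathfrak g_{1,-1}=0$. So $u$ has at most one factor from $P$, and likewise at most one from $\bar P$. In particular $|p-q|\le1$.

It follows that $z^3=0$ as an operator, for every $z\in P$. Put $t=[z,\bar z]$, which commutes with $\mathfrak g_-$. Taking commutators with $\bar z$ twice, and then a third time, gives
$$zt^2=0,\qquad t^3=0. \tag{3}$$
These are operator versions of equations used in [B1].

Let $\Phi$ be the real-linear map on Hermitian tensors in $P\otimes\bar P$ given by $\Phi(z\otimes\bar z)=[z,\bar z]$. Its image is a real form of $T$, of dimension $k$. Fix a basis of $P$ and a positive definite Hermitian tensor $M$, and put $w=\Phi(M)$. The set
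$$K=\{M'\ge0:\ \Phi(M')=w,\ \operatorname{tr}M'=\operatorname{tr}M\}$$
is compact and convex.

We use the rank argument of Barvinok and Pataki (see [P]). An extreme point $M'$ of $K$, of rank $\rho$, has $\rho^2\le k+1$. Otherwise some nonzero Hermitian tensor $D$ supported on its range would satisfy $\Phi(D)=0$ and $\operatorname{tr}D=0$. Then $M'\pm\varepsilon D$ would lie in $K$ for small $\varepsilon$.

Thus $M'=\sum_{i=1}^{\rho}z_i\otimes\bar z_i$ with $\rho\le r$, and $w=\sum t_i$ with $t_i=[z_i,\bar z_i]$. A monomial of degree $2r$ in the commuting operators $t_i$ either has an exponent at least $3$ or has all exponents equal to $2$. By (3), $z_iw^{2r}=0$ for every $i$.

The positive definite tensor $M$ is a convex combination of extreme points of $K$, so their ranges span $P$. Hence $Pw^{2r}=0$. As $M$ varies, $w$ fills an open subset of a real form of $T$. Polarization and conjugation give
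$$P\,T^{2r}=\bar P\,T^{2r}=0,\qquad\text{and therefore}\qquad T^{2r+1}=0 .$$
So $u$ has at most $2r$ factors from $T$, and at most $2r-1$ if it has a factor from $P\cup\bar P$. In either case it lowers the degree by at most $4r$. Since $uX$ has degree $-2$, we get $p+q\le4r-2$.

For sharpness, suppose that neither $k$ nor $k+1$ is a square, so that $k>r^2$. Following [GM], take $\mathfrak{su}(r,r+1)$ with $A=\{\alpha_r\}$, $B=\{\alpha_{r+1}\}$ and $\lambda=\omega_r+\omega_{r+1}$. Then $\dim\mathfrak s_{-2}=r^2$, $a(\lambda)=b(\lambda)=1$ and $h=4r$.

The module $V=V(\lambda,4r-2)$ has kind two and is admissible by Theorem A. It has $\dim V_{-2}=1$. It has a real form, being the highest component of $\Lambda^r\mathbb C^{2r+1}\otimes\overline{\Lambda^r\mathbb C^{2r+1}}$. The extension by $k-r^2$ copies of this real form has codimension $k$ and is nonzero in degree $4r-2$. ∎
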